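\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\def\SA{\boldsymbol{S}_{\scriptscriptstyle A}}
\def\SB{\boldsymbol{S}_{\scriptscriptstyle B}}
\def\nA{n_{\scriptscriptstyle A}}
\def\nB{n_{\scriptscriptstyle B}}
\def\PA{P_{\scriptscriptstyle A}}
\def\PB{P_{\scriptscriptstyle B}}
\def\PN{P_{\scriptscriptstyle N}}
\def\vB{v_{\scriptscriptstyle B}}
\def\x{\boldsymbol{x}}
\def\ba{\boldsymbol{a}}
\def\bb{\boldsymbol{b}}
\def\bc{\boldsymbol{c}}
\def\bp{\boldsymbol{p}}
\def\bs{\boldsymbol{s}}
\def\bz{\boldsymbol{z}}
\def\bphi{\boldsymbol{\phi}}
\def\bth{\boldsymbol{\theta}}
\def\eps{\varepsilon}
\def\tO{\tilde O}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\large\bf Multiply Robust Pseudo Empirical Likelihood Inference\\ for Non-Probability Survey Samples}
\end{center}
\begin{center}
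Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\hrule

{\small
\begin{quotation}
\noindent
The pseudo empirical likelihood ratio for a non-probability survey sample is known to have a scaled chisquare limit when the propensity score model is correct. This paper first shows that a correct outcome regression model is not enough: beyond a sharp threshold the point estimator is inconsistent and the coverage probability tends to zero. New base weights are then constructed, with which the adjusted ratio has a $\chi^2_1$ limit whenever any one of several propensity score models or any one of several outcome regression models is correct. The sampling fractions need not be small. For binary responses the convergence is uniform over the union of the models, which may be nested, collinear or locally misspecified. With a growing set of calibration functions, one correct model gives the same precision as a correct pair. For other responses, non-negligible sampling fractions call for a condition on the variance function, and no root-$n$ studentized procedure can simply omit it.

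\vspace{0.3cm}\noindent
KEY WORDS \ Confidence interval, empirical likelihood ratio statistic, model calibration, multiple robustness, propensity score, reference probability sample, uniform coverage.
\end{quotation}}

\hrule\bigskip

\section{Introduction}

A non-probability sample can be used to estimate a finite population mean when a reference probability sample supplies information on the covariates. Chen, Li, Rao \& Wu (2025), hereafter CLRW, construct range-respecting intervals for this problem from a model-calibrated pseudo empirical likelihood. Their main result, Theorem 3, gives a scaled chisquare limit under a correct propensity score model. They point out that the scaling is invalid if only the outcome regression model is correct, and suggest a bootstrap calibration supported by simulations. This paper asks whether the propensity score assumption can be removed.

\subsection{Earlier Work}

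Chen, Li \& Wu (2020) and Yang, Kim \& Song (2020), building on Kim \& Haziza (2014), obtained doubly robust variance estimators. They use one model of each kind and fit the two jointly by special estimating equations. Seaman et al.\ (2025) extended this approach to H\'ajek-type estimators. Chen \& Haziza (2023) developed multiply robust estimators for non-probability samples, in the tradition of Han \& Wang (2013). Leedy \& Kim (2026) gave a doubly robust entropy calibration estimator, with an approximate variance estimator motivated by the propensity score model.

For independent and identically distributed (iid) data, doubly robust intervals have been studied by Tan (2020) and van der Laan, Luedtke \& Carone (2024), among others. The closest work is Xia \& Qiu (2025). They obtain multiply robust intervals for an average treatment effect from several propensity score models and an outcome model, by soft calibration on model derivatives. They allow high-dimensional covariates, which we do not. Their iid setting involves neither a survey design nor a finite population target.

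That empirical likelihood misbehaves under misspecified constraints is known from Schennach (2007). Ghosh \& Chaudhuri (2019) showed, for unbounded constraint functions, that one extreme observation receives an unusually large, though vanishing, weight.

\subsection{Contributions of This Paper}

Theorem 1 shows that the CLRW statistic cannot be made doubly robust by changing its critical value, even when all variables are bounded. Theorems 2 and 3 give the repair. The likelihood and its constraints are retained, and only the base weights and the adjusting factor change. The chisquare limit then holds under any one of $J+K$ working models, each fitted by any root-$n$ method. We know of no earlier result for this problem that gives a multiply robust likelihood ratio, or exact limiting coverage uniformly over a union of possibly collinear models. Theorem 4 concerns the need for our condition on the variance function.

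Several ingredients are borrowed. Ridge calibration goes back to Chambers (1996) and Rao \& Singh (1997). Calibration on derivatives appears in the work cited above, and efficiency through a growing calibration space in Chan, Yam \& Zhang (2016) and Hirshberg \& Wager (2021). Our selection criterion for weights is that of Kanamori, Hido \& Sugiyama (2009). We also use Le Cam's discretization of preliminary estimators, with a randomly shifted grid as in Impagliazzo et al.\ (2022).

\section{Non-Probability Survey Samples}

\subsection{Settings and Notation}

The parameter is $\mu_y=N^{-1}\sum_{i=1}^Ny_i$. The non-probability sample $\SA=\{i:R_i=1\}$ has size $\nA$ and records $(\x_i,y_i)$. The reference sample $\SB$ has nominal size $\nB\le N$ and records $\x_i$ and survey weights $d_i$. All distributions and functions may depend on $N$, and $C$ denotes a generic constant that does not. We assume the following throughout.
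\begin{itemize}
\item[\bf A1.] The pairs $(\x_i,y_i)$ are iid with law $P$.
\item[\bf A2.] Given the finite population, including any design variables, the $R_i$ are independent Bernoulli$\{\pi(\x_i)\}$ variables and are independent of $\SB$.
\item[\bf A3.] With $f=E(R_i)$ and $w_0=f/\pi$, we have $C^{-1}\le w_0\le C$.
\end{itemize}
Put $\nu=Nf$, $m(\x)=E(y\mid\x)$, $\sigma^2(\x)=Var(y\mid\x)$ and $e=y-m(\x)$. Let $Q$ be the law of $(\x,y)$ given $R=1$. We write $Pg$ and $Qg$ for expectations and $\|g\|^2=Pg^2$, so that $Q(w_0g)=Pg$. Let $\PN g$ be the finite population mean of $g$, let $\hat N=\sum_{\SB}d_i$, and define
\[
\PA g=\frac1{\nA}\sum_{i\in\SA}g_i,\qquad
\PB g=\frac1{\hat N}\sum_{i\in\SB}d_ig_i,\qquad
Hg=\frac1N\sum_{i\in\SB}d_ig_i-\PN g .
\]
Finally, $n\to\infty$ is a nonrandom sequence of the same order as $\min(\nu,\nB)$.

\subsection{The Pseudo Empirical Likelihood Ratio}

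Take positive base weights $\tilde d_i$, $i\in\SA$, summing to one, and a fitted regression function $m_*$. Let $\hat u=m_*-\PB m_*$. The vector $\hat\bp$ maximizes
\begin{equation}\label{pel}
\ell(\bp)=\nA\sum_{i\in\SA}\tilde d_i\log p_i
\quad\mbox{subject to}\quad \sum_{i\in\SA}p_i=1,\quad \sum_{i\in\SA}p_i\hat u_i=0 .
\end{equation}
The second constraint is the model-calibration constraint of Wu \& Sitter (2001). The solution is $\hat p_i=\tilde d_i/(1+\hat\lambda\hat u_i)$, where $\sum\tilde d_i\hat u_i/(1+\hat\lambda\hat u_i)=0$, and the point estimator is $\hat\mu=\sum\hat p_iy_i$. Let $\hat\bp(\mu)$ be the maximizer under the further constraint $\sum p_iy_i=\mu$, and put
\[
r(\mu)=\ell\{\hat\bp(\mu)\}-\ell(\hat\bp),
\]
with $r(\mu)=-\infty$ if the constraints are infeasible. The function $r$ is concave and $r(\hat\mu)=0$. CLRW take $\tilde d_i$ proportional to the inverse of the fitted propensity score.

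\section{Model Calibration under the Outcome Regression Model}

In this section $y$ is binary, $P$ and $w_0$ are fixed, and the outcome model is correct. We assume the following.
\begin{itemize}
\item[(i)] The regression $m$ depends on one covariate $t\in[0,1]$, with $0<m(0)<1$ and $m'$ continuous and positive. On $(0,1/2]$ the density of $t$ lies between constant multiples of $t^\gamma$, for some $\gamma\ge0$.
\item[(ii)] In probability, the fit $m_*(t)$ and its derivative converge uniformly to $m$ and $m'$, and $\PB m_*\to Pm$.
\item[(iii)] The base weights are $\tilde d_i\propto\hat\omega(\x_i)$, where $\hat\omega$ converges uniformly in probability to a function $\omega$ with $C^{-1}\le\omega\le C$ and $Q\omega=1$.
\end{itemize}
Suppose that the weighting alone is biased upwards, $Q(\omega m)>Pm$. A downward bias is handled by reflecting $y$ and $t$. Define
\[
\kappa=1-Q\Big\{\omega\,\frac{Pm-m(0)}{m-m(0)}\Big\}\in[-\infty,1).
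\]

\begin{theorem}
If $\kappa\le0$, then $\hat\mu-\mu_y\to0$ in probability. If $\kappa>0$, then $\hat\mu-\mu_y$ converges in distribution to $\kappa\{Y-m(0)\}$, where $Y$ is Bernoulli$\{m(0)\}$, and $-2r(\mu_y)\to\infty$ in probability.
\end{theorem}

When $\kappa>0$, a single respondent receives weight $\kappa$ in the limit. The coverage probability tends to zero for every adjusting factor that is bounded in probability. Moreover, any interval $\{\mu:-2r(\mu)\le b\}$ contains $\hat\mu$. Whether $b$ comes from the bootstrap or from any other rule, the interval either misses $\mu_y$ or has length bounded away from zero. CLRW argue for consistency by computing an expectation. Our limit does have mean zero, but it is not degenerate.

For an example, let $t$ have density $2t$, and let $m=(1+2t)/4$ and $\pi=(1+15t^4)/20$. Fit the correct logistic outcome model in the covariate ${\rm logit}\{(1+2t)/4\}$. Fit a logistic propensity score model in a bounded independent covariate only, so that $\omega=1$. Then $Pt=2/3$ and $Q(1/t)=4/3$, whence $\kappa=1/9$. The limiting error is $-1/36$ with probability $3/4$ and $1/12$ with probability $1/4$.

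\section{Multiply Robust Pseudo Empirical Likelihood}

\subsection{Construction of the Weights}

Let $\omega_j(\x;\bth)$, $j=1,\ldots,J$, be working models for $w_0$, and let $m_k(\x;\bth)$, $k=1,\ldots,K$, be working models for $m$. The vector $\bth$, of fixed dimension, collects all their parameters and is estimated by $\hat\bth$. For example, a logistic propensity score model gives $\omega=\theta_1+\exp(\theta_2-\x'\bth_3)$, where $\theta_1=f$ is estimated by $\hat f=\nA/\hat N$. Let $q_1,\ldots,q_L$ be optional nonrandom functions of $\x$ bounded by one; $L=0$ is allowed. Choose $T\to\infty$ with $T+L=n^{o(1)}$, and put
\[
\delta=T/\sqrt n,\qquad \eps=T^{-8},\qquad G(t)=t+\sqrt{1+t^2}.
\]
Note that $G>0$, $0<G'<2$, $|G''|\le1$ and $G(t)/G'(t)=\sqrt{1+t^2}$. Let $\Psi$ be a primitive of $G$, and write $\eta_j=G^{-1}(\omega_j)$ and $\eta_0=G^{-1}(w_0)$.

\begin{itemize}
\item[1.] {\em Rounding.} Draw $U$ uniformly from the unit cube, independently of the data. Put $\tilde\bth=\delta(\lfloor\hat\bth/\delta+U\rfloor-U)$, coordinatewise. From now on all working models and their derivatives are evaluated at $\tilde\bth$.

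\item[2.] {\em Selection.} Let $\hat\jmath$ minimize $\PA\omega_j^2-2\PB\omega_j$, and let $\hat k$ minimize $\PA(y-m_k)^2$.

\item[3.] {\em Calibration functions.} For each pair of models of the same kind, form the contrast $D=\sqrt n(\eta_j-\eta_l)/T^3$ or $D=\sqrt n(m_k-m_l)/T^3$. The values of the indicators $I(|D|\le1)$ divide the covariate space into a bounded number of strata. Let $\bphi$ consist of the products of each stratum indicator with each of
\[
1,\quad \eta_j,\quad \sqrt{1+\eta_j^2},\quad \frac{\partial\eta_j}{\partial\bth},\quad m_k,\quad m_k^2,\quad\frac{\partial m_k}{\partial\bth},\quad D\,I(|D|\le1),\quad q_l .
\]
If $J=K=1$, there are no contrasts and there is one stratum.

\item[4.] {\em Base weights.} Let $\hat\bc$ be the unique minimizer of
\begin{equation}\label{ridge}
\PA\Psi(\eta_{\hat\jmath}+\bc'\bphi)-\PB(\bc'\bphi)+\eps|\bc|^2/2 .
\end{equation}
Put $\hat w=G(\eta_{\hat\jmath}+\hat\bc'\bphi)$. Use $\tilde d_i\propto\hat w(\x_i)$ and $m_*=m_{\hat k}$ in (\ref{pel}).
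\end{itemize}
The linear growth of $G$ prevents the concentration seen in Theorem 1. The derivatives remove the effect of estimating $\bth$, and the contrasts remove the effect of selecting a model that is only nearly correct. If no nonrandom $n$ is available, take $n=2^{\lfloor\log_2\min(\nA,\nB)+U_0\rfloor}$ with another independent uniform variable $U_0$. Given $U_0$, this equals a nonrandom number with probability tending to one.

For variance estimation, put $\hat m=m_{\hat k}+\hat\bb'\bphi$, where $\hat\bb$ minimizes $\PA\{G'(\eta_{\hat\jmath})(y-m_{\hat k}-\bb'\bphi)^2\}+\eps|\bb|^2$. With $\vB(g)$ a design-based variance estimator for $Hg$, define
\[
v=\nA^{-1}\PA\{\hat w(\hat w-\hat f)(y-\hat m)^2\}+\vB(\hat m-\PB\hat m),
\]
\[
s=\nA^{-1}\min_B\sum_{i\in\SA}\tilde d_i(y_i-\hat\mu-B\hat u_i)^2,\qquad a=v/s .
\]

\subsection{Regularity Conditions}

\begin{itemize}
\item[\bf C1.] $f\le1-C^{-1}$, $\sigma^2\ge C^{-1}$ and $E(y^4\mid\x)\le C$. Either $|y|\le C$ or $\nu=o(n^2)$.

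\item[\bf C2.] The estimator $\vB$ is a nonnegative quadratic form, and $E(Hg)^2+E\vB(g)\le C\|g\|^2/\nB$ for all nonrandom $g(\x)$. For each nonrandom sequence $g$ with $\|g\|=O(1)$ and $\sup|g|\le n^{o(1)}$, there are nonrandom numbers $\tau^2(g)$ with the following property. Both $\nB\vB(g)-\tau^2(g)$ and the bounded Lipschitz distance between $N\{0,\tau^2(g)\}$ and the law of $\sqrt{\nB}\,Hg$ given the population tend to zero in probability.

\item[\bf C3.] $\hat\bth-\bth^*=O_p(n^{-1/2})$ for some nonrandom $\bth^*$. On a ball of fixed radius around $\bth^*$, the functions $\omega_j$, $1/\omega_j$, $m_k$ and their first two derivatives in $\bth$ are bounded by $C$, and $\omega_j>0$. Also $Var\{m_k(\x;\bth^*)\}\ge C^{-1}$ for each $k$.

\item[\bf C4.] Either $\omega_j(\cdot\,;\bth^*)=w_0$ for some $j$, or $m_k(\cdot\,;\bth^*)=m$ for some $k$.

\item[\bf C5.] When no propensity score model is correct,
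\[
f\inf_{|\ba|\le T}\|\sigma^2-(1,m,m^2,q_1,\ldots,q_L)\ba\|\to0 .
\]
\end{itemize}
Condition C2 is the usual requirement of a design-based central limit theorem and a consistent variance estimator. It allows the design to depend on $y$. Replacing $N$ by $\hat N$ in $\vB$ has no asymptotic effect. Condition C5 is automatic if $y$ is binary, if $\sigma^2$ is a fixed quadratic in $m$, or if $f\to0$.

Let $\rho(g)=\inf_{|\ba|\le T}\|g-(1,q_1,\ldots,q_L)\ba\|$. Suppose that the law of $\x$ is fixed, that $L\to\infty$, and that $q_1,q_2,\ldots$ enumerate the indicators of orthants with rational corners. Their span is dense, so $\rho(g)\to0$ for every fixed square integrable $g$, and uniformly on compact subsets of $L_2$. With this choice C5 holds for every fixed variance function.

\subsection{Multiply Robust Estimation}

\begin{theorem}
Under C1--C5 there are functions $w^\circ$ and $m^\circ$, depending on $U$ but not on the data, such that $w^\circ=w_0$ or $m^\circ=m$, and
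\begin{equation}\label{expansion}
\hat\mu-\mu_y=\frac1N\sum_{i=1}^N\xi_i+H(m^\circ-Pm^\circ)+o_p(n^{-1/2}),
\end{equation}
where $\xi_i=\{R_iw^\circ(\x_i)/f-1\}\{y_i-m^\circ(\x_i)\}$. Moreover $n(v-V)\to0$ in probability, where
\[
V=E(\xi_1^2\mid U)/N+\tau^2(m^\circ-Pm^\circ)/\nB .
\]
If also $\rho(m)+\rho(\eta_0)\to0$, these statements hold with $(w^\circ,m^\circ)=(w_0,m)$, and then
\begin{equation}\label{oracle}
V=N^{-1}P\{(\pi^{-1}-1)\sigma^2\}+\tau^2(m-Pm)/\nB .
\end{equation}
\end{theorem}

Formula (\ref{oracle}) is the variance of the doubly robust estimator that uses the true $\pi$ and the true $m$. The CLRW estimator attains it when both of its models are correct. Here one correct model suffices, and the other function need not be smooth.

\subsection{Pseudo Empirical Likelihood Ratio Confidence Intervals}

\begin{theorem}
Suppose that C1--C5 hold and that $nv$ is bounded away from zero in probability; the latter is automatic if $\nu=O(\nB)$. Then $-2r(\mu_y)/a$ converges in distribution to $\chi^2_1$. The interval
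\[
\{\mu:-2r(\mu)/a\le\chi^2_1(1-\alpha)\}
\]
lies within the range of the observed responses and has endpoints $\hat\mu\pm z_{\alpha/2}\sqrt v+o_p(n^{-1/2})$. If a propensity score model is correct, the coverage probability conditional on the finite population also tends to $1-\alpha$ in probability.
\end{theorem}

Everything in the theorem may vary with $N$. The coverage probability therefore converges uniformly over any class of laws and designs on which the conditions hold uniformly. For binary responses this covers the whole union of the $J+K$ models, subject to C1--C3 and the nondegeneracy of $v$. Several models may be correct at once, and an incorrect model may lie at any distance from the truth. The true function on the misspecified side may be any measurable function within the stated bounds. No Gram matrix is required to be nonsingular.

The last requirement in C3 only keeps the calibration constraint from degenerating, and CLRW need it as well. It can be omitted if the calibration and parameter constraints are merged into $\sum p_i(y_i-\hat u_i)=\mu$. In that case $\hat\mu=\sum\tilde d_i(y_i-\hat u_i)$ and $s$ is computed with $B=1$. The proofs apply with $\hat\lambda=0$, but the interval no longer respects the range automatically.

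Condition C5 is different, since its role is not specific to our method.

\begin{theorem}
There is no estimator $\check\mu$ with a variance estimator $\check v$, randomized or not, such that $n\check v=O_p(1)$ and $(\check\mu-\mu_y)/\sqrt{\check v}\to N(0,1)$ in distribution along every sequence satisfying C1--C4.
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem 1}

Label as unit 1 the member of $\SA$ with the smallest $t$. Put
\[
z_i=\frac{m_*(t_i)-m_*(t_1)}{\PB m_*-m_*(t_1)},\qquad z(t)=\frac{m(t)-m(0)}{Pm-m(0)} .
\]
Then $\max_i|z_i-z(t_i)|=o_p(1)$. With probability tending to one, all $z_i$ lie between constant multiples of $t_i-t_1$. The calibration constraint reads $\sum p_iz_i=1$, while $\sum\tilde d_iz_i\to Q(\omega z)>1$. Hence
\[
\hat p_i=\frac{\tilde d_i}{\varrho+(1-\varrho)z_i},\qquad 0<\varrho<1 .
\]
Furthermore $\varrho$ is bounded away from one in probability, since otherwise $\sum\hat p_iz_i$ would be close to $Q(\omega z)$.

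Fix $h>0$. On $\{t>h\}$ the denominators are bounded below and Lipschitz in $\varrho$, so the law of large numbers is uniform in $\varrho\in[0,1]$. It gives
\begin{equation}\label{bulk}
\sum_{t_i>h}\hat p_i=Q\Big\{\frac{\omega I(t>h)}{\varrho+(1-\varrho)z}\Big\}+o_p(1),\qquad \sum_{t_i>h}\hat p_ie_i=o_p(1).
\end{equation}
By calibration, $\hat\mu-\mu_y=\sum\hat p_ie_i+o_p(1)$. Only the units with $t_i\le h$ therefore matter.

Suppose $\kappa\le0$, so that $Q(\omega/z)\ge1$. Given $\epsilon>0$, choose $h_0$ and then $\varrho_0>0$ so that the expectation in (\ref{bulk}) exceeds $1-\epsilon$ whenever $h\le h_0$ and $\varrho\le\varrho_0$. For $h\le h_0$, the mass $\sum_{t_i\le h}\hat p_i$ is at most $\epsilon+o_p(1)$ if $\varrho\le\varrho_0$, and at most $CQ(t\le h)/\varrho_0+o_p(1)$ otherwise. Letting $h\to0$ and then $\epsilon\to0$ proves consistency.

Suppose $\kappa>0$. Then $Q(\omega/z)<\infty$, so $\gamma>0$. We have $t_1=O_p(\nA^{-1/(1+\gamma)})$. Given $\nA$ and $t_1$, the other $t_i$ are iid from the law of $t$ under $Q$ restricted to $(t_1,1]$. For fixed $M$, the expected number of them within $M/\nA$ of $t_1$ is at most $CM(t_1+M/\nA)^\gamma=o_p(1)$. Thus $\nA\min_{i\ne1}z_i\to\infty$ in probability. For $h\le1/2$, the conditional mean of $\nA^{-1}\sum(t_i-t_1)^{-1}$, summed over $t_1+1/\nA<t_i\le h$, is at most
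\[
C\int_{1/\nA}^h\frac{t_1^\gamma+x^\gamma}{x}\,dx\le Ch^\gamma+o_p(1).
\]
So $\sum_{i\ne1,\,t_i\le h}\tilde d_i/z_i$ is negligible as $n\to\infty$ and then $h\to0$. Consequently $A:=\sum_{i\ne1}\tilde d_i/z_i\to1-\kappa$.

Convexity of $1/x$ gives $1-\hat p_1\le\varrho+(1-\varrho)A$, that is, $\hat p_1\ge(1-\varrho)(1-A)$. Since $\hat p_1=\tilde d_1/\varrho$, we obtain $\varrho\to0$, and so $\hat p_i\le2\tilde d_i/z_i$ for $i\ne1$. With (\ref{bulk}) this yields
\[
\hat p_1\to\kappa,\qquad \max_{i\ne1}\hat p_i\to0,\qquad \hat\mu-\mu_y=\kappa e_1+o_p(1).
\]
Given $t_1$, the response $y_1$ is Bernoulli$\{m(t_1)\}$, which proves the limit law.

Finally, let $\bp$ satisfy the constraints in (\ref{pel}) and $\sum p_iy_i=\mu_y$. Put $g_i=p_i/\hat p_i$ and $F(g)=g-1-\log g\ge0$. As $\sum\tilde d_ig_i=\sum p_i(1+\hat\lambda\hat u_i)=1$,
\[
\ell(\hat\bp)-\ell(\bp)=\nA\sum\tilde d_iF(g_i)\ge C^{-1}\sum F(g_i).
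\]
For each $\epsilon>0$ there is $C_\epsilon$ with $|g-1|\le\epsilon+C_\epsilon F(g)$. Therefore
\[
|\hat\mu-\mu_y|=\Big|\sum_{i\ne1}(p_i-\hat p_i)(y_i-y_1)\Big|\le\epsilon+C_\epsilon\Big(\max_{i\ne1}\hat p_i\Big)\sum F(g_i).
\]
The left side is bounded away from zero in probability, so $-r(\mu_y)\to\infty$. \qed

\subsection{Preliminary Lemmas}

Let $\bar\bth$ be the result of rounding $\bth^*$ with the same $U$. Then
\[
\Pr(\tilde\bth\ne\bar\bth)\le E\min(1,|\hat\bth-\bth^*|_1/\delta)\to0,
\]
so we may replace $\tilde\bth$ by $\bar\bth$. We argue along an arbitrary nonrandom sequence of values of $U$. Convergence along all such sequences is uniform in $U$ and can be integrated. Thus $\omega_j$, $m_k$ and $\bphi$ are nonrandom, and $|\bar\bth-\bth^*|\le C\delta$. By passing to subsequences we are in one of two cases.
\begin{itemize}
\item[] {\em Case I:} a fixed propensity score model $j_0$ is correct.
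\item[] {\em Case II:} a fixed outcome model $k_0$ is correct, and the limit in C5 holds.
\end{itemize}

Write $\lesssim$ for inequality up to a constant, and $\tO(x)$ for $O_p(n^{o(1)}x)$. The quantities $T$, $1/\eps$, $\dim\bphi$ and $\sup|\bphi|$ are $\tO(1)$. The norms of $L_2(P)$ and $L_2(Q)$ are equivalent, and $G'(\eta_0)$ is bounded away from zero. For nonrandom $g$,
\begin{equation}\label{basic}
\PA g-Qg=O_p(\|g\|/\sqrt n),\qquad \PB g-Pg=O_p(\|g\|/\sqrt n).
\end{equation}
Indeed, $\SA$ is an iid sample from $Q$ given $\nA$, and $\PB g-Pg=(H+\PN)(g-Pg)/(1+H1)$. These bounds come from second moments, so they also hold for vectors and matrices of growing dimension, in the Euclidean norm.

For a large constant $C_1$, call $j$ {\em close} if $\|\omega_j-w_0\|\le C_1\delta$, and call $k$ {\em close} if $\|m_k-m\|\le C_1\delta$. Along a further subsequence the sets of close indices are fixed.

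\begin{lemma}
With probability tending to one, $\hat\jmath$ is close in Case I and $\hat k$ is close in Case II.
\end{lemma}

\begin{proof}
In Case I, $\|\omega_{j_0}-w_0\|\lesssim\delta$. Let $j$ not be close, and put $x=\|\omega_j-w_0\|$. By (\ref{basic}), the criterion of $j$ minus that of $j_0$ is
\[
Q(\omega_j-w_0)^2-Q(\omega_{j_0}-w_0)^2+O_p(x/\sqrt n)\ \ge\ x^2\{C^{-1}-O_p(1/T)\}.
\]
Case II is the same, because the difference of the squared losses is $(m_{k_0}-m_k)(2y-m_k-m_{k_0})$, whose norm is $\lesssim\|m_k-m_{k_0}\|$.
\end{proof}

There are finitely many indices. We may therefore replace $(\hat\jmath,\hat k)$ by a fixed pair $(j,k)$, with $j$ close in Case I and $k$ close in Case II, provided that $w^\circ$ and $m^\circ$ do not depend on the pair.

Let $\bc_j$ minimize the population version of (\ref{ridge}), with $Q$ and $P$ in place of $\PA$ and $\PB$, and let $w_j=G(\eta_j+\bc_j'\bphi)$. For bounded $z(\x)$, let $\Pi z=\bb'\bphi$, where $\bb$ minimizes $Q\{G'(\eta_0)(z-\bb'\bphi)^2\}+\eps|\bb|^2$. The map $\Pi$ is linear. Put
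\[
h_j=w_j-w_0\quad(1\le j\le J),\qquad h_0=G'(\eta_0)(m-\Pi m).
\]

\begin{lemma}
{\rm(a)} Each $h\in\{h_0,\ldots,h_J\}$ satisfies $|Q(h\bphi)|\lesssim\sqrt\eps$, and $\|hI_E\|^2\lesssim P(E)$ for every union $E$ of strata. Also $\sup|w_j|+\sup|\Pi m|\le n^{o(1)}$.

{\rm(b)} For every $\ba$,
\[
\|z-\Pi z\|\lesssim\|z-\ba'\bphi\|+\sqrt\eps|\ba|,\qquad \|h_j\|\lesssim\|\eta_0-\eta_j-\ba'\bphi\|+\sqrt\eps|\ba| .
\]

{\rm(c)} $\|w_j-w_l\|\lesssim\sqrt\eps$ for $1\le j,l\le J$.
\end{lemma}

\begin{proof}
Up to a constant, $\bc_j$ minimizes $QB(\eta_j+\bc'\bphi,\eta_0)+\eps|\bc|^2/2$, where $B(x,t)=\Psi(x)-\Psi(t)-G(t)(x-t)$. Since $0<G'<2$,
\[
\{G(x)-G(t)\}^2/4\le B(x,t)\le(x-t)^2 .
\]
Comparing each of the two objectives at its minimizer and at $\ba$ gives (b). Both objectives separate over the strata. Comparing with the zero vector in each stratum gives $\|hI_E\|^2\lesssim P(E)$ and $\eps|\bc_j|^2+\eps|\bb|^2\lesssim1$, where $\Pi m=\bb'\bphi$. The normal equations are $Q(h_j\bphi)=-\eps\bc_j$ and $Q(h_0\bphi)=\eps\bb$. This proves (a).

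For (c), write $\eta_j-\eta_l=\ba'\bphi$ with $|\ba|\lesssim1$, and put $\bc=\bc_j-\bc_l$. Then $Q\{(w_j-w_l)\bphi\}=-\eps\bc$, and hence
\[
\tfrac12Q(w_j-w_l)^2\le Q\{(w_j-w_l)(\ba+\bc)'\bphi\}=-\eps\bc'(\ba+\bc)\le\eps|\ba|^2/4 .\qedhere
\]
\end{proof}

\begin{lemma}
In Case I, $Q\{h_0(\eta_0-\eta_j)\}=o(n^{-1/2})$. In Case II, $Q\{h_j(m-m_k)\}=o(n^{-1/2})$.
\end{lemma}

\begin{proof}
Consider Case II and put $g=m-m_k$, so that $\|g\|\lesssim\delta$. Let $D=\sqrt n(m_{k_0}-m_k)/T^3$ and $E=\{|D|>1\}$; if $k=k_0$ then $D=0$. The set $E$ is a union of strata, and $P(E)\le\|D\|^2\lesssim T^{-4}$. Uniformly in $\x$,
\[
g=T^3n^{-1/2}D+(\bth^*-\bar\bth)'\frac{\partial m_{k_0}}{\partial\bth}+O(\delta^2).
\]
Thus $gI_{E^c}=\ba'\bphi+O(\delta^2)$ with $|\ba|\lesssim T^3/\sqrt n$. By Lemma 2(a),
\[
|Q(h_jg)|\lesssim\|h_jI_E\|\,\|g\|+|\ba|\sqrt\eps+\delta^2\lesssim\frac1{T\sqrt n}+\delta^2 .
\]
Case I is identical, with $\eta_0,\eta_j,\eta_{j_0},h_0$ in place of $m,m_k,m_{k_0},h_j$.
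\end{proof}

\begin{lemma}
In both cases $\hat\bc-\bc_j=\tO(n^{-1/2})$. The multiplier $\hat\lambda$ exists with probability tending to one and satisfies $\hat\lambda=O_p(|\PA\hat w\hat u|)$. Also $\hat\lambda=\lambda_0+\tO(n^{-1/2})$ for a nonrandom $\lambda_0=O(\sqrt\eps)$.
\end{lemma}

\begin{proof}
The objective (\ref{ridge}) is $\eps$-strongly convex, and its gradient at $\bc_j$ is $\tO(n^{-1/2})$ by (\ref{basic}). This proves the first claim, and gives $\sup|\hat w-w_j|=\tO(n^{-1/2})$.

Let $u=m_k-Pm_k$. The functions $1$, $m_k$ and $m_k^2$ are combinations of $\bphi$ with bounded coefficients, so Lemma 2(a) gives
\begin{equation}\label{moments}
Qw_j=1+O(\sqrt\eps),\qquad Q(w_ju)=O(\sqrt\eps),\qquad Q(w_ju^2)\ge C^{-1}.
\end{equation}
The function $\lambda\mapsto Q\{w_ju/(1+\lambda u)\}$ therefore has derivative at most $-C^{-1}$ on a fixed neighbourhood of zero, and has a root $\lambda_0=O(\sqrt\eps)$. Its sample version $\PA\{\hat w\hat u/(1+\lambda\hat u)\}$ obeys such a derivative bound with probability tending to one, and is $\tO(n^{-1/2})$ at $\lambda_0$. The remaining claims follow from the mean value theorem.
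\end{proof}

\subsection{Proof of Theorem 2}

Set $(w^\circ,m^\circ)=(w_0,\Pi m)$ in Case I and $(w^\circ,m^\circ)=(w_1,m)$ in Case II. We first show that
\begin{equation}\label{lin}
\hat\mu=\PA\{w^\circ(y-m^\circ)\}+\PB m^\circ+o_p(n^{-1/2}),\qquad Q\{w^\circ(y-m^\circ)\}=o(1).
\end{equation}

\medskip\noindent{\em Case I.}
The gradient of (\ref{ridge}) at zero is $\Delta=\PA(\omega_j\bphi)-\PB\bphi=\tO(n^{-1/2})$. Hence $\hat\bc=\tO(n^{-1/2})$, and $\hat w=\omega_j+G'(\eta_j)\bphi'\hat\bc+\tO(1/n)$ uniformly. Put $\Gamma=Q\{G'(\eta_0)\bphi\bphi'\}$. Since $\|\eta_j-\eta_0\|\lesssim\delta$, the estimating equation for $\hat\bc$ gives
\[
\hat\bc=-(\Gamma+\eps I)^{-1}\Delta+\tO(1/n).
\]
Let $z$ be $1$, $m_k$ or $y$, with $\Pi y=\Pi m$. The coefficient vector of $\Pi z$ is $(\Gamma+\eps I)^{-1}Q\{G'(\eta_0)\bphi z\}$, so
\begin{equation}\label{greg}
\PA(\hat wz)=\PA\{\omega_j(z-\Pi z)\}+\PB\Pi z+\tO(1/n).
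\end{equation}
For $z=1$ or $z=m_k$, Lemma 2(b) gives $\|z-\Pi z\|\lesssim\sqrt\eps$. By (\ref{basic}) and (\ref{greg}),
\[
\PA(\hat wz)-\PB z=Q\{(\omega_j-w_0)(z-\Pi z)\}+o_p(n^{-1/2})=o_p(n^{-1/2}),
\]
because $\delta\sqrt\eps=o(n^{-1/2})$. Thus $\PA\hat w-1$ and $\hat\lambda$ are $o_p(n^{-1/2})$, and $\hat\mu=\PA(\hat wy)+o_p(n^{-1/2})$.

Now take $z=y$ in (\ref{greg}). Replacing $\omega_j$ by $w_0$ changes the right side by
\[
Q\{(\omega_j-w_0)(m-\Pi m)\}+\tO(1/n)=Q\{h_0(\eta_j-\eta_0)\}+\tO(1/n),
\]
which is $o_p(n^{-1/2})$ by Lemma 3. Finally, by Lemma 2(a),
\[
Q\{w_0(m-\Pi m)\}=Q\Big(h_0\sqrt{1+\eta_0^2}\Big)=Q\Big(h_0\sqrt{1+\eta_j^2}\Big)+O(\delta)=o(1).
\]

\medskip\noindent{\em Case II.}
For $\zeta=(\bc,t,\lambda,x)$ define
\[
W_\zeta=\frac{G(\eta_j+\bc'\bphi)}{t\{1+\lambda(m_k-x)\}} .
\]
Then $\nA\hat p_i=W_{\hat\zeta}(\x_i)$ with $\hat\zeta=(\hat\bc,\PA\hat w,\hat\lambda,\PB m_k)$. By Lemma 4, $\hat\zeta$ is within $\tO(n^{-1/2})$ of $\zeta_0=(\bc_j,Qw_j,\lambda_0,Pm_k)$. Near $\zeta_0$ the first two derivatives of $W_\zeta$ are uniformly $\tO(1)$. Also $W_0:=W_{\zeta_0}=w_j\{1+O(\sqrt\eps)\}$ uniformly.

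Put $g=m-m_k$. By calibration, $\hat\mu=\PB m_k+\PA\{W_{\hat\zeta}(e+g)\}$. Since $E(e\mid\x)=0$ and $\|g\|\lesssim\delta$, the gradient of the last term at $\zeta_0$ is $\tO(n^{-1/2})$. Taylor's formula gives
\[
\hat\mu=\PB m_k+\PA(W_0e)+\PA(W_0g)+\tO(1/n).
\]
By Lemma 2(c), $\|W_0-w_1\|\lesssim\sqrt\eps$, so $\PA(W_0e)=\PA(w_1e)+o_p(n^{-1/2})$. By (\ref{basic}) and Lemma 3,
\[
\PA(W_0g)=Q(w_jg)+O(\delta\sqrt\eps)+\tO(1/n)=Pg+o_p(n^{-1/2})=\PB g+o_p(n^{-1/2}).
\]
As $Q(w_1e)=0$, this proves (\ref{lin}).

\medskip\noindent{\em The expansion.}
We have $\nu/\nA=1+O_p(n^{-1/2})$. By the second part of (\ref{lin}), the divisor $\nA$ in the first part can be replaced by $\nu$. Subtract $\mu_y=\PN(y-m^\circ)+\PN m^\circ$, and use $(\PB-\PN)m^\circ=H(m^\circ-Pm^\circ)+O_p(1/n)$. This gives (\ref{expansion}).

\medskip\noindent{\em Variance estimation.}
Put $(w^\dagger,m^\dagger)=(\omega_j,\,m_k+\Pi(m-m_k))$ in Case I and $(w^\dagger,m^\dagger)=(w_j,m_k)$ in Case II. The closed form of $\hat\bb$ and (\ref{basic}) show that $\hat m=m^\dagger+\ba'\bphi$ with $|\ba|=\tO(n^{-1/2})$. Also $\sup|\hat w-w^\dagger|=\tO(n^{-1/2})$ and $\hat f-f=O_p(n^{-1/2})$. By Lemma 2,
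\[
\begin{array}{lll}
\|w^\dagger-w^\circ\|\lesssim\delta, & \|m^\dagger-m^\circ\|=\|m_k-\Pi m_k\|\lesssim\sqrt\eps & \mbox{in Case I},\\[2pt]
\|m^\dagger-m^\circ\|\lesssim\delta, & \|w^\dagger-w^\circ\|\lesssim\sqrt\eps & \mbox{in Case II}.
\end{array}
\]
Let $e^\circ=y-m^\circ$. The fourth moment bound and (\ref{basic}) give
\[
\PA\{\hat w(\hat w-\hat f)(y-\hat m)^2\}=Q\{w^\circ(w^\circ-f)e^{\circ2}\}+o_p(1).
\]
Here one first makes the replacement of size $\delta$, which absorbs factors $n^{o(1)}$. The replacement of size $\sqrt\eps$ then involves only $L_2$-bounded factors, because $w_0$ is bounded in Case I and $\sigma^2$ is bounded in Case II. On the other hand,
\begin{equation}\label{xi}
fE\xi_1^2=Q\{w^\circ(w^\circ-f)e^{\circ2}\}+fQ\{(w_0-w^\circ)e^{\circ2}\}.
\end{equation}
The last term vanishes in Case I. In Case II it is $-fQ(h_1\sigma^2)$. Approximate $\sigma^2$ as in C5, replace $m$ by $m_{k_0}$, and apply Lemma 2(a). The term is then bounded by $o(1)+CT(\delta+\sqrt\eps)=o(1)$. Hence the first term of $v$ is $E\xi_1^2/N+o_p(1/n)$.

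The map $g\mapsto\{\nB\vB(g)\}^{1/2}$ is a seminorm. The functions $\hat m-\PB\hat m$ and $m^\circ-Pm^\circ$ differ by the sum of $m^\dagger-m^\circ$, $\ba'\bphi$ and an $o_p(1)$ constant. By C2 each of the three has seminorm $o_p(1)$; for the second use the bound $|\ba|\{\nB\sum_l\vB(\phi_l)\}^{1/2}$. Thus $n(v-V)\to0$ in probability.

Finally, suppose that $\rho(m)+\rho(\eta_0)\to0$. Lemma 2(b) gives
\[
\|m^\circ-m\|+\|w^\circ-w_0\|\lesssim\rho(m)+\rho(\eta_0)+T\sqrt\eps\to0 .
\]
Replacing $(w^\circ,m^\circ)$ by $(w_0,m)$ changes $\xi_1$ by a centred variable of variance $o(1/f)$. By C2 it changes the design term by $o_p(n^{-1/2})$ and $\tau^2$ by $o(1)$. This proves the last statement. \qed

\subsection{Proof of Theorem 3}

The $\xi_i$ are iid and centred, with $E\xi_1^2\lesssim1/f$ and $E|\xi_1|^3\le n^{o(1)}/f^2$. Hence
\[
\sum_{i=1}^NE|\sqrt n\,\xi_i/N|^3\le n^{3/2+o(1)}/\nu^2\to0,
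\]
and Lyapunov's theorem applies to the first term of (\ref{expansion}). Given the population and all the $R_i$, the second term is asymptotically normal with nonrandom variance, by A2 and C2. It follows that
\begin{equation}\label{clt}
(\hat\mu-\mu_y)/\sqrt v\to N(0,1)
\end{equation}
whenever $nV$ is bounded away from zero. The convergence is uniform over the values of $U$ for which $nV$ exceeds a given positive constant. Since $n(v-V)\to0$, the assumption on $nv$ gives (\ref{clt}) unconditionally.

In Case I the $\xi_i$ remain independent and centred given the population. By Chebyshev's inequality, the conditional variance of their mean is $E\xi_1^2/N+o_p(1/n)$. The Lyapunov bound holds in probability, so (\ref{clt}) also holds conditionally, in probability.

If $\nu=O(\nB)$, then $\nu\lesssim n$. Since $\sigma^2\ge C^{-1}$ and $Qw^\circ\to1$,
\[
\nu V\ge fE\xi_1^2\ge C^{-1}\{(Qw^\circ)^2-2fQw^\circ+f\}=C^{-1}\{1-f+o(1)\}.
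\]
The assumption on $nv$ is therefore automatic in this case.

It remains to expand $r(\mu)$, uniformly for $|\mu-\hat\mu|\le M/\sqrt n$ with $M$ fixed. Put $\bz_i=(\hat u_i,\,y_i-\mu)'$ and $\Sigma=\sum\tilde d_i\bz_i\bz_i'$. Up to $o_p(1)$, the quadratic form of $\Sigma$ at a unit vector $(t_1,t_2)$ is
\[
Q[w_j\{t_1u+t_2(m-Pm)\}^2]+t_2^2Q(w_j\sigma^2).
\]
By (\ref{moments}) this is at most $C$, at least $t_2^2/C$, and at least $t_1^2/C-Ct_2^2$. So the eigenvalues of $\Sigma$ are bounded above and below in probability.

Put $\tilde\bz_i=\bz_i/(1+\hat\lambda\hat u_i)$. Lagrange duality, with the multiplier recentred at $(\hat\lambda,0)'$, gives
\[
-r(\mu)=\nA\max_{\bs}\sum_{i\in\SA}\tilde d_i\log(1+\bs'\tilde\bz_i).
\]
Here $\bar\bz:=\sum\tilde d_i\tilde\bz_i=(0,\hat\mu-\mu)'$, and $\sum\tilde d_i\tilde\bz_i\tilde\bz_i'=\Sigma+o_p(1)$ because $\hat\lambda=o_p(1)$. By C1, $\max_i|\tilde\bz_i|=o_p(\sqrt n)$. On a ball whose radius is a large multiple of $|\bar\bz|$, the sum therefore equals $\bs'\bar\bz-\frac12\bs'\Sigma\bs\{1+o_p(1)\}$. By concavity the maximum is attained inside this ball. Since $(\Sigma^{-1})_{22}=\{1+o_p(1)\}/(\nA s)$,
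\[
\frac{-2r(\mu)}a=\frac{(\hat\mu-\mu)^2}{v}\{1+o_p(1)\}.
\]
With (\ref{clt}) this gives the chisquare limit. The form of the endpoints follows from the concavity of $r$. Every feasible $\mu$ is a convex combination of the observed responses. \qed

\subsection{Proof of Theorem 4}

Let $\SB$ be a census. Let $x_1$ and $x_2$ be independent and uniform on $[0,1]$, and let $y=x_1+e$, where $e$ is symmetric given $\x$ and $|e|\in\{1,2\}$. The outcome model is linear in $x_1$, and the working propensity score is constant.

Divide the range of $x_2$ into $N^3$ equal intervals and give each a type. On intervals of the first type, $\pi=1/4$ and $|e|=1$. On those of the second type, $\pi=3/4$ and $|e|=2$. Every assignment of types satisfies C1--C4 with the same constants. The supposed convergence is thus uniform over assignments, and persists when the types are chosen by fair coins.

With probability at least $1-1/N$ no two units share an interval. On that event, under the mixture, the pairs $(R_i,e_i)$ are iid and independent of the covariates, with
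\[
\Pr(R=1)=\tfrac12,\qquad\Pr(|e|=2\mid R=1)=\tfrac34,\qquad\Pr(|e|=2\mid R=0)=\tfrac14 .
\]
Compare this with the law under which $\pi=1/2$ and $\Pr(|e|=2\mid\x)=3/4$, which also satisfies C1--C4. The two distributions of the observed data differ by $o(1)$ in total variation.

Let $\mu^\dagger=N^{-1}\sum\{R_iy_i+(1-R_i)x_{1i}\}$. Given the data, $\sqrt N(\mu_y-\mu^\dagger)$ is asymptotically $N(0,\varsigma^2)$, with $\varsigma^2=7/8$ under the mixture and $\varsigma^2=13/8$ under the second law. Put $X=(\check\mu-\mu^\dagger)/\sqrt{\check v}$ and $Y=(N\check v)^{-1/2}$. Conditional normality and the tightness of $(\check\mu-\mu_y)/\sqrt{\check v}$ force $Y$, and then $X$, to be tight.

For a subsequential limit $(X,Y)$ and an independent standard normal $Z$, the variable $X-\varsigma YZ$ is $N(0,1)$ for both values of $\varsigma$. Hence $EX^2+\varsigma^2EY^2=1$ for both values, and $Y=0$. Since $n$ is of order $N$, this contradicts $n\check v=O_p(1)$. \qed

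\section{Concluding Remarks}

Model calibration alone does not protect the pseudo empirical likelihood against a wrong propensity score model. With the base weights of Section 4, one correct model of either kind is enough for a chisquare limit, and the analyst need not know which model it is.

The results have limitations. Condition C3 takes the working functions to be bounded, whereas CLRW work with moment conditions, so the two sets of regularity conditions are not nested. The procedure uses an auxiliary randomization. The theory is asymptotic, and we have not studied the choice of $T$ or finite sample performance by simulation. We have also not determined whether the CLRW bootstrap is valid when $\kappa\le0$.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Chambers, R. L. (1996). Robust case-weighting for multipurpose establishment surveys. {\em Journal of Official Statistics}, 12, 3--32.
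\item Chan, K. C. G., Yam, S. C. P. \& Zhang, Z. (2016). Globally efficient non-parametric inference of average treatment effects by empirical balancing calibration weighting. {\em Journal of the Royal Statistical Society B}, 78, 673--700.
\item Chen, S. \& Haziza, D. (2023). General purpose multiply robust data integration procedures for handling nonprobability samples. {\em Scandinavian Journal of Statistics}, 50, 697--724.
\item Chen, Y., Li, P., Rao, J. N. K. \& Wu, C. (2025). Pseudo empirical likelihood inference for non-probability survey samples. arXiv:2508.09356.
\item Chen, Y., Li, P. \& Wu, C. (2020). Doubly robust inference with nonprobability survey samples. {\em Journal of the American Statistical Association}, 115, 2011--2021.
\item Ghosh, S. \& Chaudhuri, S. (2019). Maximum likelihood under constraints: degeneracies and random critical points. arXiv:1910.01396.
\item Han, P. \& Wang, L. (2013). Estimation with missing data: beyond double robustness. {\em Biometrika}, 100, 417--430.
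\item Hirshberg, D. A. \& Wager, S. (2021). Augmented minimax linear estimation. {\em Annals of Statistics}, 49, 3206--3227.
\item Impagliazzo, R., Lei, R., Pitassi, T. \& Sorrell, J. (2022). Reproducibility in learning. {\em Proceedings of the 54th ACM Symposium on Theory of Computing}.
\item Kanamori, T., Hido, S. \& Sugiyama, M. (2009). A least-squares approach to direct importance estimation. {\em Journal of Machine Learning Research}, 10, 1391--1445.
\item Kim, J. K. \& Haziza, D. (2014). Doubly robust inference with missing data in survey sampling. {\em Statistica Sinica}, 24, 375--394.
\item Leedy, C. \& Kim, J. K. (2026). Data integration using propensity score weighting under missing at random. arXiv:2611.03353.
\item Rao, J. N. K. \& Singh, A. C. (1997). A ridge-shrinkage method for range-restricted weight calibration in survey sampling. {\em Proceedings of the Survey Research Methods Section, American Statistical Association}.
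\item Schennach, S. M. (2007). Point estimation with exponentially tilted empirical likelihood. {\em Annals of Statistics}, 35, 634--672.
\item Seaman, S. R., Nyberg, T., et al. (2025). Doubly robust integration of nonprobability and probability survey data. arXiv:2508.05859.
\item Tan, Z. (2020). Model-assisted inference for treatment effects using regularized calibrated estimation with high-dimensional data. {\em Annals of Statistics}, 48, 811--837.
\item van der Laan, L., Luedtke, A. \& Carone, M. (2024). Doubly robust inference via calibration. arXiv:2411.02771.
\item Wu, C. \& Sitter, R. R. (2001). A model-calibration approach to using complete auxiliary information from survey data. {\em Journal of the American Statistical Association}, 96, 185--193.
\item Xia, X. \& Qiu, Y. (2025). Multiply robust inference of average treatment effects by high-dimensional empirical likelihood. arXiv:2509.00312.
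\item Yang, S., Kim, J. K. \& Song, R. (2020). Doubly robust inference when combining probability and non-probability samples with high dimensional data. {\em Journal of the Royal Statistical Society B}, 82, 445--465.
\end{list}}

\end{document}
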